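# Global regularity for the Córdoba–Córdoba–Fontelos equation beyond the Burgers threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\theta_t=(H\theta)\theta_x-\mathcal L\theta$ has a global smooth solution for every $H^{3/2}$ datum when $\mathcal L$ has symbol $|\xi|\exp(-\log^\alpha(2+|\xi|))$ with $0<\alpha<1/3$. The same holds when $\mathcal L$ is supercritical by any power of a logarithm. Earlier results for arbitrary data allowed essentially one logarithm, which is the sharp threshold for the Burgers equation. For $\mathcal L=\Lambda^\gamma$ we prove global regularity for data whose critical Hölder seminorm is almost exponentially large in $(1-\gamma)^{-1/2}$. For $\gamma\ge3/4$ we also prove it for an invariant cone of data of arbitrary size.

## 1. Introduction

We study the Córdoba–Córdoba–Fontelos equation on $\mathbb R$:
$$\theta_t=(H\theta)\theta_x-\mathcal L\theta,\qquad H\theta(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\theta(s)}{x-s}\,ds. \tag{1}$$
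The dissipation is
$$\mathcal Lf(x)=\mathcal L_kf(x)=\mathrm{p.v.}\!\int\big(f(x)-f(x+h)\big)k(h)\,dh,$$
where the kernel $k$ is always even and satisfies $\int\min(1,h^2)|k|\,dh<\infty$. The operator $\Lambda^\gamma=(-\partial_x^2)^{\gamma/2}$ has kernel $c_\gamma|h|^{-1-\gamma}$. We write $[f]_\beta=\sup_{x\ne x'}|f(x)-f(x')|/|x-x'|^\beta$.

### Previous results

For $\mathcal L=\Lambda^\gamma$, solutions are global if $\gamma\ge1$ [CCF, Dong] and can blow up if $\gamma<1/2$ [CCF, LR, K, SV]. The range $1/2\le\gamma<1$ is open; see [Z] for a recent account. Numerically computed unstable profiles [W] suggest that blow-up persists somewhat above $1/2$.

*Arbitrary data.* Do [Do, Theorem 3.1] proved global regularity for $H^{3/2}$ data and a symbol of size $|\xi|/\log|\xi|$ at infinity. His proof uses the moduli of continuity of Dabkowski, Kiselev, Silvestre and Vicol [DKSV], and needs
$$\int_0^1h\,k(h)\,dh=\infty. \tag{2}$$
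For regular monotone kernels, (2) is sharp for the periodic Burgers equation: when it fails, some solutions blow up [DKSV]. Miao and Xue [MX] treat logarithmically supercritical dissipation for a class of equations containing both (1) and Burgers. I know of no global result for (1) with arbitrary data when (2) fails.

*Large data and $\gamma<1$.* Do [Do] proved eventual regularity for nonnegative data. Ferreira and Moitinho [FM], following [CZV], proved global regularity for nonnegative periodic data when $\gamma$ is close to $1$, depending on the data. Their argument admits amplitudes of order $(1-\gamma)^{-1}$.

### New results

"The solution" means the unique local solution of Proposition 1. It is smooth for $t>0$.

**Theorem A.** *Suppose that, for some $0<\alpha<1/3$ and all small $h\neq0$,*
$$k(h)\ge |h|^{-2}\exp\big(-\log^\alpha(1/|h|)\big). \tag{3}$$
*Then for every $\theta_0\in H^{3/2}(\mathbb R)$ the solution of (1) is global. This applies to the Fourier multipliers with symbols*
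$$\frac{|\xi|}{\log^N(2+\xi^2)}\quad(N>0),\qquad |\xi|\exp\big(-\log^\alpha(2+|\xi|)\big)\quad(0<\alpha<1/3). \tag{4}$$

**Theorem B.** *There are absolute constants $c,\delta_0>0$ with the following property. If $\mathcal L=\Lambda^{1-\delta}$ with $0<\delta\le\delta_0$, and $\theta_0\in H^{3/2}(\mathbb R)$ satisfies*
$$[\theta_0]_\delta\le\exp\Big(\frac{c}{\sqrt\delta\,\log(1/\delta)}\Big),$$
*then the solution is global.*

The condition in Theorem B is scale invariant. Neither theorem needs a sign condition on the data. Both proofs also work on the torus, with periodic functions regarded as functions on the line. Thus (1) is globally regular for dissipations under which the Burgers equation blows up.

**Theorem C.** *Let $\mathcal L=\Lambda^\gamma$ with $3/4\le\gamma<1$. Suppose that $\theta_0\in H^2(\mathbb R)$ has the form*
$$\theta_0(x)=\int_{(0,\infty)}\frac{d\mu(a)}{a+x^2},\qquad\mu\ge0. \tag{5}$$
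*Then the solution is global. In particular, this holds for $\theta_0=B/(1+x^2)$ and every $B>0$.*

Global regularity for all data at a fixed $\gamma\in[1/2,1)$ is not settled here.

### Method

Theorems A and B follow from a Hölder estimate, Theorem 4, proved by a first-touching argument as in [KNV]. The usual argument absorbs the whole nonlinearity into the dissipation. We instead modify the increment $\theta(x')-\theta(x)$ so that the nonlinearity contributes two negative terms.

First, the upper point $x'$ moves into the upper half-plane, where the harmonic extension satisfies a Hamilton–Jacobi inequality. Second, at the lower point $x$ we add an integral of the excess slopes of $\theta$ seen from $x$. The dissipation is needed only to close a Poincaré inequality in the variable $\log|h|$. For this reason the size of the solution enters only through its logarithm.

The Mellin computation in Lemma 3 comes from the blow-up proof of [CCF]. The idea that this nonlinearity regularizes is due to Silvestre and Vicol [SV], and Lemma 2 is related to one of their pointwise identities. Theorem C is proved separately, in Section 6.

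## 2. Local theory

The symbol of $\mathcal L_k$ is $P(\xi)=\int(1-\cos h\xi)k(h)\,dh$.

**Proposition 1.** *Suppose $P(\xi)\ge c|\xi|^\gamma-C$ for some $0<\gamma\le1$. For $\theta_0\in H^{3/2}$, equation (1) has a unique maximal solution*
$$\theta\in C([0,T^*);H^{3/2})\cap L^2_{\rm loc}([0,T^*);H^{(3+\gamma)/2}).$$
*It belongs to $C^\infty((0,T^*);H^m)$ for all $m$. If $T^*<\infty$ and $1-\gamma<\beta<1$, then $[\theta(t)]_\beta$ is unbounded as $t\uparrow T^*$.*

*Proof.* This is standard (compare [Dong, Do, CW]), and we record the estimates. Put $Y=\|\theta_x\|_\infty+\|\Lambda\theta\|_\infty\le C\|\theta\|_{H^{(3+\gamma)/2}}$. For $s\ge1$, the Kato–Ponce commutator estimate gives
$$\frac d{dt}\|\theta\|_{H^s}^2+c\|\theta\|_{H^{s+\gamma/2}}^2\le C_s(1+Y)\|\theta\|_{H^s}^2 .$$
For $s=3/2$, Young's inequality closes this estimate. Frequency truncation then gives a solution with $Y\in L^2_t$, on a time interval depending only on $\|\theta_0\|_{H^{3/2}}$.

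The difference $w$ of two solutions satisfies $\frac d{dt}\|w\|_2^2\le C(1+Y_1+Y_2)\|w\|_2^2$, which gives uniqueness. Applying the displayed estimate from positive times, and raising $s$ by $\gamma/2$ at each step, gives smoothness.

For the last assertion, put $v=H\theta$, $S=(5-\beta)/2$, and $p_j=(5-3\beta)/(j-\beta)$ for $j=1,2$. Then $1/p_1+2/p_2=1$. The refined Sobolev inequality [BCD, Theorem 2.42] gives
$$\|\partial_x^j\theta\|_{p_j}\le C[\theta]_\beta^{1-2/p_j}\|\theta\|_{\dot H^S}^{2/p_j}.$$
Since $H$ is bounded on $L^{p_j}$,
$$\frac12\frac d{dt}\|\theta_{xx}\|_2^2+\langle\mathcal L\theta_{xx},\theta_{xx}\rangle=\int\Big(\tfrac32v_x\theta_{xx}^2+v_{xx}\theta_x\theta_{xx}\Big)\le C[\theta]_\beta\|\theta\|_{\dot H^S}^2 .$$
If $[\theta]_\beta$ stays bounded, then $C[\theta]_\beta|\xi|^{1-\beta}-P(\xi)$ is bounded above. Hence $\|\theta_{xx}\|_2$ grows at most exponentially. By interpolation $Y$ stays bounded on finite intervals, and then so does $\|\theta\|_2$. The solution therefore continues past $T^*$. ∎

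## 3. Two inequalities for the nonlinearity

Call a real function *admissible* if it is a constant plus an element of $\bigcap_mH^m(\mathbb R)$, or is smooth and periodic. The operator $H$ annihilates constants. For $z$ with $y=\operatorname{Im}z>0$, write
$$P_z(s)=\frac{y}{\pi|s-z|^2},\qquad \mathsf Pf(z)=\int P_z(s)f(s)\,ds,$$
and set $\mathsf Pf=f$ on $\mathbb R$. For $0<\beta\le1/2$ we have, with an absolute constant $C$,
$$|\mathsf Pf(z)-f(x)|\le C[f]_\beta|z-x|^\beta,\qquad|\nabla\mathsf Pf(z)|\le C[f]_\beta\,y^{\beta-1}. \tag{6}$$

In this section $f$ is admissible, $v=Hf-Hf(0)$, $U=\mathsf Pf$ and $V=\mathsf Pv$.

**Lemma 2.** $\ \mathsf P(vf')(z)\le V(z)U_x(z)-\frac y2|\nabla U(z)|^2$.

*Proof.* The function $G=U+iV-(U+iV)(z)$ is holomorphic in the upper half-plane, and $G$ and $G'$ are bounded. On the real line,
$$(v-V(z))f'=\tfrac12\operatorname{Im}\big(GG'-\overline GG'\big).$$
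The first term has Poisson integral $G(z)G'(z)=0$.

Write $G(s)=(s-z)g(s)$. Then $g$ belongs to the Hardy space and $g'\in L^2(\mathbb R)$. Since $\hat g$ is supported in $[0,\infty)$, we have $\operatorname{Im}\int\overline gg'\ge0$. Also $\operatorname{Im}(s-z)^{-1}=\pi P_z(s)$. Hence
$$\operatorname{Im}\int P_z\overline GG'=\frac y\pi\operatorname{Im}\int\Big(\overline gg'+\frac{|g|^2}{s-z}\Big)\ge y\int P_z|g|^2\ge y|g(z)|^2 .$$
Finally, $|g(z)|=|G'(z)|=|\nabla U(z)|$. ∎

Now suppose $f(0)=0$ and fix $\lambda>0$. Define
$$p(s)=(f(s)-\lambda|s|)_+,\qquad q=(-f)_+,\qquad E=\{p>0\},\qquad\|g\|_*^2=\int\frac{g(s)^2}{s^2}\,ds .$$
The function $p$ is Lipschitz and compactly supported, and $p(0)=0$. Put
$$A_\pm(\tau)=e^{-\tau/2}p(\pm e^\tau),\qquad D_\pm=\frac1{2\pi}\int\zeta\tanh(\pi\zeta)\,|\hat A_\pm(\zeta)|^2\,d\zeta,$$
and let $A=(A_+,A_-)$ and $D=D_++D_-$. Then $\|A\|_2=\|p\|_*$. Since $\zeta\tanh\pi\zeta\ge c\min(\zeta^2,|\zeta|)$, Plancherel's theorem gives
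$$\|A(\cdot+m)-A\|_2^2\le C(|m|+m^2)D\qquad(m\in\mathbb R). \tag{7}$$
We will also use Hilbert's inequality: the kernel $1/(s+h)$ has norm $\pi$ on $L^2(0,\infty)$.

**Lemma 3.**
$$\int_E\frac{vf'}{|s|}\,ds\le-D+\|p\|_*\|q\|_*+\lambda|E|^{1/2}\|f\|_* .$$

*Proof.* Let $g=f/s\in L^2$. From $\frac1{x-s}+\frac1s=\frac{x}{s(x-s)}$ we get $v(x)=xHg(x)$. On $E$ we have $f'=p'+\lambda\operatorname{sgn}s$, so
$$\int_E\frac{vf'}{|s|}=\int\frac{vp'}{|s|}+\lambda\int_EHg .$$
The last term is at most $\lambda|E|^{1/2}\|f\|_*$.

Let $p_1=p\mathbf 1_{s>0}$. The function $\Lambda p_1=Hp_1'$ is in $L^2$ and is $O(s^{-2})$ at infinity. It is therefore integrable, and its integral is zero. Thus
$$\int_0^\infty\frac{vp'}s=\int (Hg)\,p_1'=-\int(g-\lambda)\Lambda p_1=-\int_0^\infty\frac{p_1\Lambda p_1}s-\int_{\{p_1=0\}}(g-\lambda)\Lambda p_1 .$$

Consider the unitary map $\varphi\mapsto e^{\tau/2}\varphi(e^\tau)$ from $L^2(0,\infty)$ to $L^2(\mathbb R)$. It turns the Hilbert transform restricted to the half-line into convolution with $\mathrm{p.v.}\,(2\pi\sinh(\tau/2))^{-1}$, whose symbol is $-i\tanh\pi\zeta$. It sends $p_1/s$ to $A_+$, and $p_1'$ to $A_+'+A_+/2$. Since
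$$\operatorname{Re}\big[-i\tanh(\pi\zeta)\,(i\zeta+\tfrac12)\big]=\zeta\tanh\pi\zeta,$$
we obtain $\int_0^\infty p_1\Lambda p_1/s=D_+$.

In the remaining integral, only points outside the support of $p_1$ contribute. At such points
$$-\Lambda p_1(s)=\frac1\pi\int_0^\infty \frac{p(h)}{(h-s)^{2}}\,dh\ge0.$$
There $g-\lambda\le0$ if $s>0$, and $g-\lambda\le q(s)/|s|$ if $s<0$. Consequently
$$\int_0^\infty\frac{vp'}s\le-D_++\frac1\pi\int_0^\infty\!\!\int_0^\infty\frac{q(-s)}s\,\frac{p(h)}h\,\frac{dh\,ds}{s+h}\le-D_++\|q\mathbf 1_{s<0}\|_*\|p\mathbf 1_{s>0}\|_* .$$
Apply the same estimate to $f(-s)$, add, and use Cauchy–Schwarz. ∎

## 4. The Hölder estimate

**Theorem 4.** *There are absolute constants $\beta_0,c_0>0$ and $C_0\geq1$ with the following property. For $0<\beta\le\beta_0$, put*
$$L=\log\frac1\beta,\qquad M_\beta=\exp\Big(\frac{c_0}{\sqrt\beta\,L}\Big).$$
*Suppose $k(h)\ge\nu|h|^{\sigma-2}$ for all $h\neq0$, where $\nu>0$ and $0\le\sigma\le1/4$. Let $\theta\in\bigcap_mC^1([0,T];H^m)$ solve*
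$$\theta_t=(H\theta)\theta_x-\mathcal L_k\theta+F,\qquad[F(t)]_\beta\le\kappa[\theta(t)]_\beta .$$
*If $[\theta(t)]_\sigma\le M_\beta\nu$ on $[0,T]$, then*
$$[\theta(t)]_\beta\le C_0L^2e^{C_0\kappa L^2t}\,[\theta(0)]_\beta\qquad(0\le t\le T).$$

### 4.1 The functional

Set
$$\lambda=\beta^2,\qquad\eta=K\beta L^2,\qquad R=5\beta^{-2},\qquad n=\log(2M_\beta).$$
We choose $K\ge1$ large, then $c_0$ small, and finally $\beta_0\le1/8$ small. We may thus assume that $n\ge1$ and $R^\beta\le2$, and that $\eta L$ and $\eta n^2\le4Kc_0^2$ are as small as we wish.

For $x\in\mathbb R$, $r>0$ and $y=\operatorname{Im}z\ge0$, define
$$I_f(x,r)=\int\Big(\frac{f(x+h)-f(x)}{|h|}-\lambda r^{\beta-1}\Big)_+dh,\qquad d=r+\frac{|z-x|^2}r,$$
$$\Phi_f(x,z,r)=\mathsf Pf(z)-f(x)+\eta I_f(x,r)+y^\beta-2d^\beta .$$
Note that $r\le d$ and $y\le|z-x|\le d$. Taking $z$ real and $r=|z-x|$ shows that
$$\Phi_f\le0\ \text{ everywhere}\quad\Longrightarrow\quad[f]_\beta\le4. \tag{8}$$
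Whenever $[f]_\beta\le4$, the integrand of $I_f(x,r)$ vanishes for $|h|\ge Rr$.

Suppose that $\Phi_f\le0$ everywhere and $\Phi_f(x_0,z_0,r_0)=0$. Let $E$ be the set of $h$ where the integrand of $I_f(x_0,r_0)$ is positive, and define the linear functional
$$\ell(g)=\mathsf Pg(z_0)-g(x_0)+\eta\int_E\frac{g(x_0+h)-g(x_0)}{|h|}\,dh .$$
It is bounded on $C_b^1$. Restricting the integral $I_g$ to $E$ and dropping the positive part gives
$$\ell(g)-\ell(f)\le\Phi_g(x_0,z_0,r_0). \tag{9}$$

**Lemma 5.** *In this situation, suppose that $f$ is admissible, that $k(h)\ge\nu|h|^{\sigma-2}$ with $0\le\sigma\le1/4$, and that $[f]_\sigma\le M_\beta\nu$. Then*
$$\mathcal J:=\ell\big((Hf)f'-\mathcal L_kf\big)<0 .$$

### 4.2 Proof of Lemma 5

In this proof, $C$, $C_1$ and $c_1$ are absolute constants independent of $K$.

**Step 1. Normalization.** Replace $f$ by $r_0^{-\beta}\big(f(x_0+r_0\,\cdot)-f(x_0)\big)$, $k$ by $r_0^{2-\beta}k(r_0\,\cdot)$, and $\nu$ by $\nu r_0^{\sigma-\beta}$. This preserves the hypotheses and the sign of $\mathcal J$. We may therefore assume $x_0=0$, $r_0=1$ and $f(0)=0$.

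We use the notation of Section 3; the two definitions of $E$ agree. Write $y=\operatorname{Im}z_0$, $I(a)=I_f(a,1)$ and $X=\|p\|_*$. By (8),
$$E\subset[-R,R],\qquad0\le f_+-p\le\min(4|s|^\beta,\beta^2|s|),\qquad\|f_+\|_*\le X+C\beta. \tag{10}$$

We have $|z_0|\le1$. Otherwise, raising $r$ from $1$ to $|z_0|$ would strictly decrease $d$ without decreasing $I_f$. We also have $y>0$. Otherwise, by (6) with exponent $1/2$, replacing $z_0$ by $z_0+i\epsilon$ would increase $\Phi_f$ by at least $\epsilon^\beta-O(\epsilon^{1/2})>0$.

Put $\omega(z)=2(1+|z|^2)^\beta$. The first-order conditions in $z$ give
$$|U_x(z_0)|\le4\beta,\qquad U_y(z_0)\le4\beta y-\beta y^{\beta-1}. \tag{11}$$
Let $e(a)=\max_\pm|\omega(z_0\pm a)-\omega(z_0)|$. Since $|\nabla\omega(z)|\le C\beta(1+|z|)^{-3/4}$, we have $e(a)\le C\beta\min(|a|,|a|^{1/4})$. Hence $\|e\|_*\le C\beta$.

Define $\Delta(a)=\ell(f)-\ell(f(\cdot+a))$. By (9),
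$$\Delta(a)\ge-\Phi_f(a,z_0+a,1)\ge0. \tag{12}$$
Since $\Delta(0)=0$, it follows that $\ell(f')=0$ and
$$W:=\ell(\mathcal L_kf)=\int\Delta(a)k(a)\,da\ge0 .$$
In particular, we may replace $Hf$ by $v=Hf-Hf(0)$ in $\mathcal J$. Lemmas 2 and 3, together with (10) and (11), give
$$\mathcal J\le4\beta|V(z_0)|-\frac y2U_y(z_0)^2-\eta D-W+\eta X\|q\|_*+C\eta\beta\big(X+\|q\|_*+\beta\big). \tag{13}$$

**Step 2. The negative part of $f$ is small.** Define
$$Q(a)=|a|\int\frac{f_+(s)}{|s|(|s|+|a|)}\,ds .$$
Hilbert's inequality and (10) give $\|Q\|_*\le C(X+\beta)$.

Suppose $f(a)<0$. The inequality $\Phi_f(a,z_0,1)\le\Phi_f(0,z_0,1)$ implies
$$q(a)\le e(a)+\eta\big(I(0)-I(a)\big).$$
Moreover,
$$I(0)=\int_E\Big(\frac{f(s)}{|s|}-\lambda\Big)ds,\qquad I(a)\ge\int_E\Big(\frac{f(s)}{|s|+|a|}-\lambda\Big)ds .$$
Thus $I(0)-I(a)\le Q(a)$, and
$$\|q\|_*\le C(\beta+\eta X). \tag{14}$$

**Step 3. A Poincaré inequality.** We claim that
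$$X^2\le C\big(n^2D+W+\beta^2\big). \tag{15}$$

Let $a\in E$. Maximality in $z$ gives $U(z_0+a)-U(z_0)\le e(a)$. Together with (12), this yields
$$p(a)\le f(a)\le\Delta(a)+e(a)+\eta\big(I(a)-I(0)\big). \tag{16}$$
We estimate
$$I(a)=\int\Big(\frac{f(s)-f(a)}{|s-a|}-\lambda\Big)_+ds$$
in two regions.

- For $|s-a|\le|a|/2$, use $f(s)-f(a)-\lambda|s-a|\le p(s)-p(a)$.
- For $|s-a|>|a|/2$, use $f(a)\ge0$ and $|s|+|a|\le5|s-a|$. The integrand is then at most
$$\frac{p(s)}{|s|}+\frac{5|a|f_+(s)}{|s|(|s|+|a|)}.$$

Therefore $I(a)-I(0)\le5Q(a)+N(a)$, where
$$N(a)=\int_{|s-a|\le|a|/2}\frac{|p(s)-p(a)|}{|s-a|}\,ds\le C\int_{-1}^1|p(e^ma)-p(a)|\,\frac{dm}{|m|}.$$
For $|m|\le1$, (7) gives
$$\|p(e^m\cdot)-p\|_*=\|e^{m/2}A(\cdot+m)-A\|_2\le C|m|X+C|m|^{1/2}\sqrt D .$$
By Minkowski's inequality, $\|N\|_*\le C(X+\sqrt D)$.

Split $E$ into $E_1=\{a\in E:p(a)\le\nu|a|^\sigma\}$ and $E_2=E\setminus E_1$. On $E_1$ we have $p(a)/a^2\le k(a)$. Multiplying (16) by $p(a)/a^2$ and integrating gives
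$$\int_{E_1}\frac{p^2}{a^2}\,da\le W+CX\big(\beta+\eta X+\eta\sqrt D\big).$$

Now let $\pm e^\tau\in E_2$. Since $p(s)\le M_\beta\nu|s|^\sigma$ for all $s$, and $\sigma\le1/4$,
$$A_\pm(\tau+4n)\le M_\beta e^{-n}\,\nu e^{(\sigma-1/2)\tau}\le\tfrac12A_\pm(\tau).$$
Hence, by (7),
$$\int_{E_2}\frac{p^2}{a^2}\,da\le4\|A(\cdot+4n)-A\|_2^2\le Cn^2D .$$
Adding the two estimates and using Young's inequality proves (15), since $\eta$ is small.

**Step 4. Averages of $p$.** Let $J=[\tau,\tau+\beta^2]$ and $m=\log R+|\tau|$. By (10), $A(\cdot+m)$ vanishes on $J$. Apply Plancherel and Cauchy–Schwarz to the average of $A_\pm-A_\pm(\cdot+m)$ over $J$:
$$\Big(\frac1{|J|}\int_JA_\pm\Big)^2\le CD\int\frac{\min(1,m^2\zeta^2)\,\min(1,\beta^{-4}\zeta^{-2})}{\min(\zeta^2,|\zeta|)}\,d\zeta\le CD(L+|\tau|).$$
Suppose that a weight $w\ge0$ varies by at most an absolute factor on each interval $\pm(e^{j\beta^2},e^{(j+1)\beta^2})$, $j\in\mathbb Z$. Summing over these intervals gives
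$$\int pw\le C\sqrt D\int w(s)\,|s|^{1/2}\big(L+\big|\log|s|\big|\big)^{1/2}ds .$$
This applies to $w=|s|^{-1}\mathbf 1_{|s|\le1}$. It also applies to $w=P_{z_0}$ when $y\ge\beta^2$, because $|s\,\partial_s\log P_{z_0}(s)|\le4/y$. Using $\int P_{z_0}(s)|s|^{3/4}ds\le C$, we obtain
$$\int_{|s|\le1}\frac p{|s|}\le C\sqrt{LD},\qquad\text{and}\qquad\mathsf Pp(z_0)\le C\sqrt{LD}\quad\text{if }y\ge\beta^2. \tag{17}$$

Next,
$$V(i)=\frac1\pi\int\frac{f(s)}{s(1+s^2)}\,ds .$$
Use $|f|\le p+q+\lambda|s|$ for $|s|\le1$, and $|f|\le4|s|^\beta$ elsewhere. By (6), $|\nabla V(z)|=|\nabla U(z)|\le C/\operatorname{Im}z$ when $\operatorname{Im}z\le1$. Moving from $i$ to $z_0$, first horizontally and then vertically, gives
$$|V(z_0)|\le C\big(\log(2/y)+\sqrt{LD}+\|q\|_*\big). \tag{18}$$

**Step 5. Conclusion.** Insert (14) and (18) into (13):
$$\mathcal J\le-\frac y2U_y(z_0)^2-\eta D-W+C\eta^2X^2+C\beta\sqrt{LD}+C\beta\log\frac2y .$$
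By (15) and the smallness of $\eta n^2$, we have $C\eta^2X^2\le\frac\eta2D+W+\beta^2$. Since $\eta\ge\beta L^2$, we also have $C\beta\sqrt{LD}\le\frac\eta4D+C\beta$. Therefore
$$\mathcal J\le C_1\beta\log\frac2y-\frac y2U_y(z_0)^2-\frac\eta4D. \tag{19}$$

*Case $y<\beta^2$.* By (11),
$$\frac y2U_y(z_0)^2\ge\frac18\beta^2y^{2\beta-1}\ge\frac1{16}\Big(\frac{\beta^2}y\Big)^{1/2}.$$
The first term of (19) is at most $C_1\beta\big(3L+\log(\beta^2/y)\big)$. Hence $\mathcal J<0$ if $\beta_0$ is small.

*Case $y\ge\beta^2$.* The equality $\Phi_f(0,z_0,1)=0$ gives
$$1\le\omega(z_0)-y^\beta=U(z_0)+\eta I(0).$$
By (10), $f\le p+2\beta|s|^{(1+\beta)/2}$. Together with (17), this gives $U(z_0)\le C\sqrt{LD}+C\beta$. Also
$$I(0)=\int\frac p{|s|}\le C\sqrt{LD}+8R^\beta\log R\le C\sqrt{LD}+CL .$$
Since $\beta$ and $\eta L$ are small, it follows that $D\ge c_1/L$. Then (19) yields
$$\mathcal J\le\big(3C_1-\tfrac14Kc_1\big)\beta L,$$
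which is negative once $K>12C_1/c_1$. ∎

### 4.3 Proof of Theorem 4

The constant $K$ is now fixed. Let $G\subset[-Rr,Rr]$ be measurable. By (6) and $\eta/\beta=KL^2$, there is an absolute constant $C_2\geq1$ such that
$$|\mathsf Pg(z)-g(x)|+\eta\int_G\frac{|g(x+h)-g(x)|}{|h|}\,dh\le C_2L^2[g]_\beta\,d^\beta. \tag{20}$$
Take $B_0>C_2L^2[\theta(0)]_\beta$, and put
$$\Gamma=4C_2\kappa L^2,\qquad B(t)=B_0e^{\Gamma t},\qquad f(t)=\theta(t)/B(t).$$
By (20), $\Phi_{f(0)}<0$ everywhere. By (8), it suffices to show that this persists.

We first check that the set of $(x,z,r,t)$ with $\Phi_{f(t)}(x,z,r)\ge0$ is compact (modulo periods, on the torus). It is closed, and on it
$$d^\beta\le\mathsf Pf(z)-f(x)+\eta I_f(x,r).$$
The right side is at most $C_f(1+\log_+r)$, so $d$ is bounded. For small $r$ we have $I_f=0$, and the right side is at most $C_f|z-x|^{1/2}\le C_f(rd)^{1/4}$. Thus $r$ is bounded below. On the line, the right side then tends to zero as $|x|\to\infty$, because $f$ and $f_x$ vanish at infinity uniformly in $t$. This proves compactness.

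If the set is nonempty, there is a first time $t_0>0$ and a point $(x_0,z_0,r_0)$ at which $\Phi_{f(t_0)}$ attains its maximum $0$. Inequality (9), with $g=f(t)$ for $t<t_0$, gives $\ell(f_t)\ge0$ at time $t_0$.

On the other hand,
$$f_t=B\big((Hf)f_x-\mathcal L_{k/B}f\big)+F/B-\Gamma f .$$
Lemma 5 applies with $k/B$ and $\nu/B$, so $\ell$ of the first term is strictly negative. At the touching point, $\ell(f)\ge2d^\beta-y^\beta\ge d^\beta$. By (8) and (20), $\ell(F/B)\le4C_2\kappa L^2d^\beta=\Gamma d^\beta$. Thus $\ell(f_t)<0$, a contradiction.

Hence $[\theta(t)]_\beta\le4B(t)$, and the theorem holds with $C_0=4C_2$. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose that (3) holds for $0<|h|\le h_0\le1$. Put $k_1=k$ there, and $k_1=|h|^{-2}+|h|^{-3/2}$ elsewhere. Then $k_2=k-k_1$ is integrable. The function $F=-\mathcal L_{k_2}\theta$ satisfies $[F]_\beta\le\kappa[\theta]_\beta$, where $\kappa=2\|k_2\|_1$ is independent of $\beta$.

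For $u\ge0$ we have $u^\alpha\le\beta u+\beta^{-\alpha/(1-\alpha)}$. Therefore, for every $0<\beta\le1/2$,
$$k_1(h)\ge\nu_\beta|h|^{\beta-2},\qquad\nu_\beta=\exp\big(-\beta^{-\alpha/(1-\alpha)}\big).$$
In particular, Proposition 1 applies with every $\gamma<1$.

Suppose $T^*<\infty$, and fix $t_1\in(0,T^*)$. The seminorms $[\theta(t_1)]_\beta$ are bounded uniformly in $\beta$. Since $\alpha/(1-\alpha)<1/2$, the quantity
$$\log(M_\beta\nu_\beta)=\frac{c_0}{\sqrt\beta\,L}-\beta^{-\alpha/(1-\alpha)}$$
grows faster than any power of $L$ as $\beta\to0$. We can therefore fix $\beta\le\beta_0$ such that
$$C_0L^2e^{C_0\kappa L^2T^*}[\theta(t_1)]_\beta<M_\beta\nu_\beta .$$
Apply Theorem 4 from time $t_1$, with kernel $k_1$ and $\sigma=\beta$. It shows that the continuous function $[\theta(t)]_\beta$ cannot reach $M_\beta\nu_\beta$ on $[t_1,T^*)$. This contradicts Proposition 1 with $\gamma=1-\beta/2$.

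It remains to check the symbols (4). Each is $C^2$ on $[0,\infty)$, with $P(0)=0$ and $P'(\infty)=0$, and $-P''$ is eventually positive and decreasing. As in Pólya's criterion,
$$P(\xi)=\int_0^\infty\min(|\xi|,u)\,(-P''(u))\,du .$$
The symbol $\min(|\xi|,u)$ has kernel $(1-\cos uh)/(\pi h^2)$. Hence
$$\pi h^2k(h)=\int_0^\infty(1-\cos uh)(-P''(u))\,du,$$
which is a bounded function of $h$. For small $h>0$, the alternating series test gives $\int_{\pi/2h}^\infty\cos(uh)(-P''(u))\,du\le0$. Thus
$$\pi h^2k(h)\ge P'\big(\pi/(2h)\big)-Ch^2 .$$
Since $P'(\xi)\sim P(\xi)/\xi$ at infinity, (3) holds with some exponent below $1/3$. ∎

**Proof of Theorem B.** For small $\delta$, the kernel of $\Lambda^{1-\delta}$ is at least $\frac14|h|^{\delta-2}$, because $c_\gamma\to1/\pi$ as $\gamma\to1$. Choose $t_1\in(0,T^*)$ with $[\theta(t_1)]_\delta\le[\theta_0]_\delta+1$. With $c=c_0/2$ and $\delta_0$ small, the hypothesis gives
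$$C_0\log^2(1/\delta)\,[\theta(t_1)]_\delta<\tfrac14\min(M_\delta,M_{2\delta}).$$
Apply Theorem 4 with $F=0$, $\nu=1/4$ and $\beta=\sigma=\delta$. By continuity, $[\theta(t)]_\delta<\frac14\min(M_\delta,M_{2\delta})$ on all of $[t_1,T^*)$.

We may now apply Theorem 4 again, with $\sigma=\delta$ and $\beta=2\delta$. It bounds $[\theta(t)]_{2\delta}$ on $[t_1,T^*)$, and Proposition 1 gives $T^*=\infty$. ∎

## 6. Proof of Theorem C

Let $\mathcal C$ be the cone of $H^2$ functions of the form (5). Shape conditions in the variable $x^2$ were used in [HQWW] to construct self-similar profiles. Here we use one that the evolution preserves.

A *Stieltjes function* is a finite function on $(0,\infty)$ of the form $S(s)=b+\int_{[0,\infty)}(a+s)^{-1}d\mu(a)$, with $b\ge0$ and $\mu\ge0$. The functions $sS(s)$ are the *complete Bernstein functions*. We use three facts from [SSV, Chapters 2, 6 and 7]:

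- Both classes are closed under finite pointwise limits.
- Complete Bernstein functions are closed under composition.
- If $S$ is Stieltjes and $g$ is a nonzero complete Bernstein function, then $S\circ g$ is Stieltjes.

An $H^2$ function lies in $\mathcal C$ exactly when it equals $S(x^2)$ with $S$ Stieltjes. Thus $\mathcal C$ is closed under pointwise limits that are bounded in $H^2$.

The Fourier transform of $(a+x^2)^{-1}$ is $\pi a^{-1/2}e^{-\sqrt a|\xi|}$. By Bernstein's theorem, $\mathcal C$ is therefore also the set of even $H^2$ functions whose Fourier transform is completely monotone on $(0,\infty)$.

**Lemma 6.** *If $\mathcal L=\Lambda^\gamma$ with $0<\gamma\le1$, and $\theta_0\in\mathcal C$, then $\theta(t)\in\mathcal C$ for all $t<T^*$.*

*Proof.* The semigroup $e^{-t\Lambda^\gamma}$ preserves $\mathcal C$, because $e^{-t\xi^\gamma}$ is completely monotone.

Let $\vartheta:[0,T]\to\mathcal C$ be bounded in $H^2$ and continuous in $L^2$, and put $v=H\vartheta$. If $\mu_t$ represents $\vartheta(t)$, then
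$$xv(x,t)=b_t(x^2),\qquad b_t(s)=\int\frac s{a+s}\,\frac{d\mu_t(a)}{\sqrt a}.$$
Each $b_t$ is a complete Bernstein function, with Lipschitz constant at most $\|v_x\|_\infty$.

Along the characteristics of $\psi_t=v\psi_x$, followed backward in time, $s=x^2$ solves $s'=2b_t(s)$. Each Euler step $s\mapsto s+2\epsilon b_t(s)$ is a complete Bernstein function. So is the backward flow, being a limit of compositions of such steps. Hence this transport equation preserves $\mathcal C$.

Its solutions satisfy $\frac d{dt}\|\psi\|_{H^2}\le C\|v\|_{H^2}\|\psi\|_{H^2}$, and the semigroup contracts $H^2$. Alternating the two evolutions on shorter and shorter intervals gives approximations that are bounded in $H^2$ and equicontinuous in $L^2$. They converge locally uniformly to the unique solution of $\psi_t=v\psi_x-\Lambda^\gamma\psi$. So this linear equation also preserves $\mathcal C$.

Finally, start from $\theta^0\equiv\theta_0$ and solve
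$$\theta^{j+1}_t=(H\theta^j)\theta_x^{j+1}-\Lambda^\gamma\theta^{j+1},\qquad\theta^{j+1}(0)=\theta_0.$$
On a time interval depending only on $\|\theta_0\|_{H^2}$, the iterates are bounded in $H^2$ and contract in $L^2$. Their limit is $\theta$, which therefore lies in $\mathcal C$. Restarting covers $[0,T^*)$. ∎

**Proof of Theorem C.** Assume $\theta_0\ne0$. Fix $t_1\in(0,T^*)$ and an exponent $\rho\in(1,2)$, to be chosen below. Since $\hat\theta$ is nonnegative and decreasing on $(0,\infty)$,
$$\hat\theta(\xi,t)\le C\|\theta(t)\|_{H^2}\min(\xi^{-1/2},\xi^{-5/2}).$$
Thus $\xi^\rho\hat\theta(\xi,t)\to0$ as $\xi\to0$ and as $\xi\to\infty$, locally uniformly in $t$. For $\xi>0$, equation (1) reads
$$2\pi(\partial_t+\xi^\gamma)\hat\theta(\xi)=\xi\int_0^{\xi/2}\hat\theta(u)\hat\theta(\xi-u)\,du-\int_0^\infty(\xi+2u)\hat\theta(u)\hat\theta(\xi+u)\,du. \tag{21}$$
The right side is jointly continuous, since $(H\theta)\theta_x$ is continuous in time with values in $L^1$.

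Take $B>\sup_{\xi>0}\xi^\rho\hat\theta(\xi,t_1)$. Suppose that $\xi^\rho\hat\theta$ first reaches $B$ at $(\xi_0,t_0)$. The left side of (21) is then positive at that point.

The function $\varphi(u)=\hat\theta(\xi_0u,t_0)/\hat\theta(\xi_0,t_0)$ satisfies $\varphi(u)\le u^{-\rho}$, with equality at $u=1$. Hence $\varphi'(1)=-\rho$. Completely monotone functions are log-convex, so $\varphi(u)\ge e^{-\rho(u-1)}$. The right side of (21) is a positive multiple of
$$\int_0^{1/2}\varphi(u)\big[\varphi(1-u)-(1+2u)\varphi(1+u)\big]du-\int_{1/2}^\infty(1+2u)\varphi(u)\varphi(1+u)\,du .$$
This is at most
$$Z(\rho):=\int_0^{1/2}u^{-\rho}\big[(1-u)^{-\rho}-(1+2u)e^{-\rho u}\big]du-\frac1\rho-\frac1{2\rho^2}.$$
Here we used that the last bracket is nonnegative, which follows from $(1-u)^{-\rho}\ge e^{\rho u}$.

For $0\le u\le1/2$,
$$(1-u)^{-5/4}\le1+\tfrac54u+\tfrac{45}{32}u^2+\tfrac{13}4u^3,\qquad(1+2u)e^{-5u/4}\ge1+\tfrac34u-\tfrac{55}{32}u^2 .$$
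The first inequality only needs checking at $u=1/2$, because all Taylor coefficients of its left side are positive. The second follows from $e^{-x}\ge1-x+x^2/2-x^3/6$. Therefore
$$Z(5/4)\le2^{-3/4}\Big(\frac23+\frac{25}{28}+\frac{13}{44}\Big)-\frac{28}{25}<1.11-1.12<0 .$$
By continuity, we can fix $\rho\in(5/4,2)$ with $Z(\rho)<0$. For this $\rho$ the two sides of (21) have opposite signs, a contradiction.

Thus $0\le\hat\theta(\xi,t)\le B|\xi|^{-\rho}$ on $[t_1,T^*)$. Fourier inversion gives $[\theta(t)]_{\rho-1}\le CB$. Since $\rho-1>1/4\ge1-\gamma$, Proposition 1 gives $T^*=\infty$. ∎

## References

- [BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
- [CCF] A. Córdoba, D. Córdoba, M. A. Fontelos, Formation of singularities for a transport equation with nonlocal velocity, *Ann. of Math.* 162 (2005).
- [CW] P. Constantin, J. Wu, Regularity of Hölder continuous solutions of the supercritical quasi-geostrophic equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 25 (2008).
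- [CZV] M. Coti Zelati, V. Vicol, On the global regularity for the supercritical SQG equation, *Indiana Univ. Math. J.* 65 (2016).
- [DKSV] M. Dabkowski, A. Kiselev, L. Silvestre, V. Vicol, Global well-posedness of slightly supercritical active scalar equations, *Anal. PDE* 7 (2014); arXiv:1203.6302.
- [Do] T. Do, On a 1D transport equation with nonlocal velocity and supercritical dissipation, arXiv:1304.4296.
- [Dong] H. Dong, Well-posedness for a transport equation with nonlocal velocity, *J. Funct. Anal.* 255 (2008).
- [FM] L. C. F. Ferreira, V. V. C. Moitinho, Global smoothness for a 1D supercritical transport model with nonlocal velocity, arXiv:1809.04373.
- [HQWW] D. Huang, X. Qin, X. Wang, D. Wei, Self-similar finite-time blowups with smooth profiles of the generalized Constantin–Lax–Majda model, *Arch. Ration. Mech. Anal.* 248 (2024).
- [K] A. Kiselev, Regularity and blow up for active scalars, arXiv:1009.0540.
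- [KNV] A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, *Invent. Math.* 167 (2007).
- [LR] D. Li, J. Rodrigo, Blow-up of solutions for a 1D transport equation with nonlocal velocity and supercritical dissipation, *Adv. Math.* 217 (2008).
- [MX] C. Miao, L. Xue, On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion, arXiv:1507.04806.
- [SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions: Theory and Applications*, 2nd ed., De Gruyter, 2012.
- [SV] L. Silvestre, V. Vicol, On a transport equation with nonlocal drift, *Trans. Amer. Math. Soc.* 368 (2016).
- [W] Y. Wang et al., Discovery of unstable singularities, arXiv:2509.14185.
- [Z] W. Zhang, Remarks on a multi-dimensional transport equation with nonlocal velocity, arXiv:2610.04632.
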